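\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\X}{{\mathcal X}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}

\title[Generators for character varieties]{A short proof of Sikora's theorem on generators for character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from first principles, of Sikora's description of finite generating sets for the coordinate rings of $SL(n)$-character varieties and character schemes. Cramer's rule and one explicit linear functional replace complete reducibility, Schur--Weyl duality and the first fundamental theorem of matrix invariants.

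The same functional yields his generating sets for the symplectic and orthogonal groups.
\end{abstract}

\maketitle

\section{Character Varieties}
\label{s_char}

Fix an algebraically closed field $\K$ of characteristic zero, a group $\Gamma$ with generators $\gamma_1,\dots,\gamma_N$, and one of the matrix groups $G=SL(n,\K)$, $Sp(n,\K)$, $O(n,\K)$, $SO(n,\K)$. Take $N$ matrices of indeterminates and impose on them the equations of $G$ and the relations of $\Gamma$. The resulting $\K$-algebra is the universal representation algebra $R(\Gamma,G)$, and its quotient by the nilradical is $\K[\Hom(\Gamma,G)]$, cf.\ \cite{S-char}.

We let $R$ stand for \emph{either} of these two algebras. The group $G$ acts on $R$ through conjugation of matrices. The invariant ring $R^G$ is the coordinate ring of the character scheme $\X_G(\Gamma)$ in the first case and of the character variety $X_G(\Gamma)$ in the second. All statements and proofs below apply to both.

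Let $\rho:\Gamma\to G(R)$ be the tautological representation and put $A_i=\rho(\gamma_i)$. The entries of $A_i^{-1}$ are polynomials in those of $A_i$. Hence, for any choice of generators of $\Gamma$, every $f\in R$ has the form $F(A_1,\dots,A_N)$, where $F$ is a polynomial over $\K$ in the entries of $N$ matrices. Invariance of $f$ means that
\begin{equation}\label{inv}
F(g^{-1}A_1g,\dots,g^{-1}A_Ng)=f\quad\text{in $R$, for all }g\in G.
\end{equation}
We write $\tau_\gamma=\tr\rho(\gamma)$, and $\T\subset R^G$ for the subalgebra generated by all $\tau_\gamma$.

Sikora \cite{S-gen} found explicit finite generating sets of $R^G$. His proof follows the standard route of Razmyslov and Procesi, \cite{Ra,Pr}, cf.\ also \cite{Fo}, which has three steps.
\begin{enumerate}
\item[(a)] By complete reducibility of $G$-modules, invariants in $R$ lift to invariant polynomials on tuples of matrices.
\item[(b)] By the first fundamental theorem of matrix invariants, \cite{Sib,Pr}, which is derived from Schur--Weyl duality, these are polynomials in traces.
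\item[(c)] The Cayley--Hamilton identity shortens the traces. In \cite{S-gen} this is done in an auxiliary graded representation algebra of a semigroup.
\end{enumerate}
We replace (a) and (b), \emph{together with their proofs}, by the few lines proving Proposition \ref{traces}. Step (c) becomes an induction on word length in $R$ itself, with no auxiliary algebra. The whole proof for $SL(n,\K)$ is in Sec.\ \ref{s_sl-proof}, and it quotes no result of invariant theory or representation theory. The sections after it concern only the other classical groups. We do not revisit the results of \cite{S-gen} on exceptional groups.

\medskip
\noindent{\bf Attribution.}
The generating sets are Sikora's. Lemma \ref{CH}, Lemma \ref{CH-sp} and their use for shortening traces come from \cite{Ra,Pr}. Our functional $\E$ is an algebraic form of Gaussian expectation, and (\ref{wick}) is Wick's formula for Wishart matrices, cf.\ \cite{GLM}. Producing invariants by pairing with a power of the determinant is the idea of Cayley's $\Omega$-process, \cite[Ch.\ VIII]{We}. The closest arguments known to us are Abdesselam's derivations of the first fundamental theorem by that process and by Gaussian integration, \cite{Ab}; a probabilistic proof of that theorem is in \cite{Da}. The passage to Gram matrices in Sec.\ \ref{s_gram} follows an idea of \cite[App.\ I]{ABP}. Our contribution is to apply these ideas directly to the identity (\ref{inv}) in $R$, which makes lifting unnecessary.

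\section{Generators for Classical Groups -- Main Results}
\label{s_main}

Let $\nu_n$ be the least integer such that all products of $\nu_n$ elements vanish in every associative $\K$-algebra (without unit) satisfying the identity $z^n=0$. It is finite by the Nagata--Higman theorem. Razmyslov \cite{Ra} proved $\nu_n\le n^2$, and a recent preprint \cite{Go} gives $\nu_n\le n^2-2$ for $n\ge3$. As in \cite{S-gen}, these facts serve only to bound the size of the generating sets.

A word in $\gamma_1,\dots,\gamma_N$ is \emph{positive} if it involves no inverses.

\begin{theorem}[{\cite[Thm 3]{S-gen}}]\label{basic}
Let $G=SL(n,\K)$.\\
\textup{(1)} $R^G$ is generated by the $\tau_\gamma$ with $\gamma$ a positive word of length at most $\nu_n$. One such word from each conjugacy class that they meet is enough.\\
\textup{(2)} If $\Gamma$ is abelian, positive words of length at most $n$ are enough.
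\end{theorem}

We deduce this from the sharper Theorem \ref{sl} below.

Denote the symmetric group on $d$ letters by $\Sigma_d$. For $n$ even, set
$$Q_n(B_1,\dots,B_{n/2})=\sum_{\pi\in\Sigma_n}\sgn(\pi)\prod_{k=1}^{n/2}(B_k-B_k^T)_{\pi(2k-1),\pi(2k)}.$$
For $w_k\in\Gamma$ we abbreviate $Q_n(\rho(w_1),\dots,\rho(w_{n/2}))$ to $Q_n(w_1,\dots,w_{n/2})$. Replacing each $B_k$ by $gB_kg^T$ multiplies $Q_n$ by $\det g$, so these elements are $SO(n,\K)$-invariant.

\begin{theorem}[\cite{FL,S-gen}; proof in Sec.\ \ref{s_gram}]\label{spso}\ \\
\textup{(1)} If $G=Sp(n,\K)$, $O(n,\K)$, or $SO(n,\K)$ with $n$ odd, then $R^G=\T$.\\
\textup{(2)} If $G=SO(n,\K)$ with $n$ even, then $R^G$ is generated over $\T$ by the elements $Q_n(w_1,\dots,w_{n/2})$ with $w_k\in\Gamma$.
\end{theorem}

For each of these groups, $\T$ is generated by the traces listed in Theorem \ref{basic}, cf.\ Remark \ref{other}. Finitely many $w_k$ suffice in (2), by Theorem \ref{so}.

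\section{Efficient generators for $SL(n)$-Character Varieties}
\label{s_sl}

Let $\S$ be a semigroup generated by $s_1,\dots,s_N$ and graded by a homomorphism $\deg:\S\to\{1,2,\dots\}$ with $\deg s_i=1$. Let $\S_d$ be the set of its elements of degree at most $d$. Let $\S_{d,r}\subset\S_d$ consist of those which can be written using only $s_1,\dots,s_r$. Let $I\subset\K\S$ be the two-sided ideal generated by all $z^n$, $z\in\K\S$.

We say that $\D\subset\S$ \emph{spans $Y\subset\S$ modulo $I$} if each element of $Y$ is congruent modulo $I$ to a linear combination of elements of $\D\cap Y$. We write $\D_r=\D\cap\bigcup_d\S_{d,r}$.

\begin{theorem}[{\cite[Sec.\ 5]{S-gen}}; proof in Sec.\ \ref{s_sl-proof}]\label{sl}\ \\
Let $G=SL(n,\K)$, and let $\eta:\S\to\Gamma$ be a semigroup homomorphism whose image generates the group $\Gamma$. Then the $\tau_{\eta(b)}$, $b\in\B$, generate $R^G$ in each of the following cases.\\
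\textup{(1)} $\D$ spans every $\S_d$ modulo $I$, and $\B=\{s_1,\dots,s_N\}\cup\D\cdot\{s_1,\dots,s_N\}$.\\
\textup{(2)} $\D$ spans every $\S_{d,r}$ modulo $I$, and $\B=\{s_1,\dots,s_N\}\cup\bigcup_{r=1}^N\D_r\cdot s_r$.
\end{theorem}

Put $\Sym(z_1,\dots,z_n)=\sum_{\pi\in\Sigma_n}z_{\pi(1)}\cdots z_{\pi(n)}$. This is the coefficient of $t_1\cdots t_n$ in $(\sum t_iz_i)^n$, and $\Sym(z,\dots,z)=n!\,z^n$. Therefore $I$ is the linear span of the elements
\begin{equation}\label{span}
u\,\Sym(w_1,\dots,w_n)\,v,\qquad w_i\in\S,\quad u,v\in\S\text{ or empty}.
\end{equation}
They are homogeneous, so $I\cap\K\S_d$ is spanned by those of degree at most $d$.

\begin{proof}[Proof of Theorem \ref{basic}]
Let $\S$ be free and $\eta(s_i)=\gamma_i$. Since $\K\S/I$ satisfies $z^n=0$, all words of length at least $\nu_n$ lie in $I$. So Theorem \ref{sl}(1) applies with $\D=\S_{\nu_n-1}$. Conjugate elements have equal traces, and (1) follows.

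For (2), let $\S$ be free commutative. Then $n!\,w_1\cdots w_n=\Sym(w_1,\dots,w_n)\in I$, so we can take $\D=\S_{n-1}$.
\end{proof}

\section{Efficient generators for $Sp(n)$- and $SO(n)$-Character Varieties}
\label{s_spso}

In this section $n$ is even and the graded semigroup $\S$ has a degree-preserving involution $*$, with $(st)^*=t^*s^*$. It is generated by $s_1,s_1^*,\dots,s_N,s_N^*$, all of degree $1$. In the definitions of $\S_{d,r}$ and $\D_r$ we now allow the letters $s_1^*,\dots,s_r^*$ as well. We fix an epimorphism $\eta:\S\to\Gamma$ with $\eta(s^*)=\eta(s)^{-1}$. Let $I^s\subset\K\S$ be the two-sided ideal generated by all $(z+z^*)^{n/2}$, $z\in\K\S$.

\begin{theorem}[{\cite[Sec.\ 6]{S-gen}}; proof in Sec.\ \ref{s_sp-proof}]\label{sp}\ \\
Both parts of Theorem \ref{sl} hold for $G=Sp(n,\K)$, with $I^s$ in place of $I$.
\end{theorem}

\begin{theorem}[{\cite[Sec.\ 6]{S-gen}}; proof in Sec.\ \ref{s_so-proof}]\label{so}\ \\
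Let $G=SO(n,\K)$ and let $\D$ span every $\S_d$ modulo $I$. Let $W$ be $\D$, or either of the sets $\B$ formed from $\D$ in Theorem \ref{sl}. Suppose that $\M\subset\S$ is such that the span of $\{t-t^*:t\in\M\}$ contains $w-w^*$ for all $w\in W$. Then $R^G$ is generated over $\T$ by the elements $Q_n(w_1,\dots,w_{n/2})$ with $w_k\in\eta(\M)$.
\end{theorem}

(The statement in \cite{S-gen} uses $\B$ and its proof uses $\D$, so we cover both.)

Take for $\S$ the free semigroup with involution, and $W=\D=\S_{\nu_n-1}$. For every word $w$, at most half of the letters are starred in one of $w$, $w^*$. So it suffices to use words $w_k$ of length at most $\nu_n-1$ in which at most half of the letters are inverses. This is \cite[Thm 8]{S-gen}.

\section{Proof of Theorem \ref{sl}}
\label{s_sl-proof}

For $B_1,\dots,B_d\in M(n,R)$ and $\pi\in\Sigma_d$, put
$$\tr_\pi(B_1,\dots,B_d)=\sum_{i_1,\dots,i_d=1}^n\ \prod_{k=1}^d(B_k)_{i_k,i_{\pi(k)}}.$$
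By the rule for matrix multiplication, this is the product of the traces $\tr(B_kB_{\pi(k)}B_{\pi^2(k)}\cdots)$, one for each cycle of $\pi$.

Let $x=(x_{ia})$ and $y=(y_{ia})$ be $n\times n$ matrices of indeterminates. Define an $R$-linear map $\E:R[x,y]\to R$, in multi-index notation, by $\E(x^\alpha y^\beta)=\alpha!$ if $\alpha=\beta$ and $\E(x^\alpha y^\beta)=0$ otherwise. Equivalently, for pairs of indices $p_k,q_k$,
\begin{equation}\label{match}
\E(y_{p_1}\cdots y_{p_d}\,x_{q_1}\cdots x_{q_e})=\#\{\text{bijections }\pi:\ q_k=p_{\pi(k)}\text{ for all }k\}.
\end{equation}

We need two properties of $\E$. First, for non-zero $\Delta=\sum c_\alpha x^\alpha\in\Q[x]$,
\begin{equation}\label{pos}
\E\big(\Delta(x)\Delta(y)\big)=\sum_\alpha\alpha!\,c_\alpha^2\quad\text{is a positive rational number.}
\end{equation}
Second, expand $(y^TB_kx)_{a_kb_k}=\sum_{i_k,j_k}y_{i_ka_k}(B_k)_{i_kj_k}x_{j_kb_k}$. The condition in (\ref{match}) then reads $j_k=i_{\pi(k)}$ and $b_k=a_{\pi(k)}$. Hence
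\begin{equation}\label{wick}
\E\Big(\prod_{k=1}^d(y^TB_kx)_{a_kb_k}\Big)=\sum_{\pi\in\Sigma_d:\ b_k=a_{\pi(k)}\ \forall k}\tr_\pi(B_1,\dots,B_d).
\end{equation}

\begin{pro}\label{traces}
Let $R$ be any commutative $\K$-algebra and $A_1,\dots,A_N\in M(n,R)$. If $f=F(A_1,\dots,A_N)$ satisfies \textup{(\ref{inv})} for all $g\in GL(n,\K)$, then $f$ is a polynomial over $\K$ in the traces of positive words in $A_1,\dots,A_N$.
\end{pro}

\begin{proof}
Choose $m\ge\deg F$. By Cramer's rule,
$$P(Z_0,\dots,Z_N)=\det(Z_0)^m\,F(Z_0^{-1}Z_1,\dots,Z_0^{-1}Z_N)$$
is a polynomial over $\K$ in the entries of $Z_0,\dots,Z_N$. For $x,y\in GL(n,\K)$ we have $(y^Tx)^{-1}(y^TA_ix)=x^{-1}A_ix$, so (\ref{inv}) gives
$$\det(x)^m\det(y)^m\,f=P(y^Tx,\ y^TA_1x,\ \dots,\ y^TA_Nx).$$
This holds on a Zariski-dense set of $\K$-points and $R$ is a $\K$-vector space, so it is an identity in $R[x,y]$. Apply $\E$. By (\ref{pos}), the left side becomes a non-zero rational multiple of $f$. By (\ref{wick}), the right side becomes a polynomial in traces of positive words.
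\end{proof}

\begin{lem}\label{CH}
For all $B_0,\dots,B_n\in M(n,R)$,
$$\tr\big(B_0\Sym(B_1,\dots,B_n)\big)=(-1)^{n+1}\sum_\pi\sgn(\pi)\tr_\pi(B_0,\dots,B_n),$$
where $\pi$ runs over the permutations of $\{0,\dots,n\}$ with at least two cycles.
\end{lem}

\begin{proof}
The sum of $\sgn(\pi)\tr_\pi$ over \emph{all} $\pi$ equals
$$\sum_{i_0,\dots,i_n=1}^n\det\big((B_k)_{i_ki_l}\big)_{k,l=0,\dots,n}.$$
Two of the $n+1$ indices always coincide, so each determinant has two equal columns and the sum is zero. The permutations with a single cycle contribute $(-1)^n\tr(B_0\Sym(B_1,\dots,B_n))$ to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl}]
Take $\gamma_i=\eta(s_i)$ as the generators of $\Gamma$. Extend $\rho\eta$ linearly to $\Psi:\K\S\to M(n,R)$, and write $\tr z$ for $\tr\Psi(z)$. Every element of $GL(n,\K)$ is a scalar multiple of one in $SL(n,\K)$. So, by Proposition \ref{traces}, $R^G$ is generated by the elements $\tr w$, $w\in\S$.

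Let $C$ be the subalgebra generated by $\tr b$, $b\in\B$. We show that $\tr w\in C$ by induction on $d=\deg w$. If $d=1$, then $w\in\B$. Let $d>1$, write $w$ as a word, and let $r$ be the largest index occurring in it. Cyclic rotation changes neither trace nor degree, so we may assume that $w=w's_r$ with $w'\in\S_{d-1,r}$. In both cases (1) and (2), the hypothesis on $\D$ gives
$$w'=\sum_s c_s\,s+z,\qquad c_s\in\K,\quad s\,s_r\in\B,\quad z\in I\cap\K\S_{d-1}.$$
It remains to show that $\tr(zs_r)\in C$. We may assume that $z$ is an element (\ref{span}) of degree at most $d-1$. Put $w_0=vs_ru$. Then
$$\tr(zs_r)=\tr\big(w_0\Sym(w_1,\dots,w_n)\big),\qquad \sum_{k=0}^n\deg w_k\le d.$$
By Lemma \ref{CH}, this is a polynomial in traces of products of proper subfamilies of $w_0,\dots,w_n$. Every $w_k$ has positive degree, so these products have degree less than $d$. Their traces lie in $C$ by induction.
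\end{proof}

\begin{rem}\label{other}
For the other groups $G$ we have $(\det A_i)^2=1$, so $A_i^{-1}=\det(A_i)\operatorname{adj}(A_i)$. Thus each $\tau_\gamma$ satisfies the hypothesis of Proposition \ref{traces}, and the proof above shows that the traces in Theorems \ref{basic} and \ref{sl} generate $\T$.

For $G=GL(n,\K)$, an invariant multiplied by a high power of $\prod_i\det A_i$ satisfies that hypothesis too. So the same traces, together with the $(\det A_i)^{-1}$, generate the invariants.
\end{rem}

\section{Proof of Theorem \ref{spso}}
\label{s_gram}

Let $J$ be the identity matrix in the orthogonal cases and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, in blocks of size $n/2$, in the symplectic case. Then $J^T=J^{-1}=\pm J$, and every $B=\rho(\gamma)$ satisfies $B^TJB=J$. Consequently,
\begin{equation}\label{transp}
(JB)^T=\pm JB^{-1}.
\end{equation}
Put $Z_0=x^TJx$ and $Z_i=x^TJA_ix$. The Gram--Schmidt process now takes the place of Cramer's rule.

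\begin{lem}\label{gram}
For every $f\in R^G$ there is an identity
$$\Delta(x)\,f=P_0+\det(x)\,P_1\quad\text{in }R[x],$$
where $\Delta(x)\ne0$ is a polynomial over $\Q$ in the entries of $Z_0$, and $P_0,P_1$ are polynomials over $\K$ in the entries of $Z_0,\dots,Z_N$. Moreover, $P_1=0$ unless $G=SO(n,\K)$ with $n$ even.
\end{lem}

\begin{proof}
Let $L\subset\Q(x)$ be the field generated by the entries of $Z_0$. Then $Z_0$ is a non-degenerate form over $L$. In the symplectic case, choose $h\in GL(n,L)$ with $h^TZ_0h=J$. In the orthogonal cases, choose $h\in SL(n,L)$ with $h^TZ_0h=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. The entries of
$$Y_i=(xh)^{-1}A_i(xh)=h^{-1}Z_0^{-1}Z_ih$$
are $L$-linear combinations of the entries of $Z_i$. Write $f=F(A_1,\dots,A_N)$, and let $x$ be a generic point of $GL(n,\K)$, that is, a point where $h$ is defined and invertible.

In the symplectic case $xh\in G$, so $f=F(Y_1,\dots,Y_N)$.

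In the orthogonal cases, let $\mu=\operatorname{diag}(\mu_1,\dots,\mu_n)$ with $\mu_j^2=\lambda_j$. Then $xh\mu^{-1}$ is orthogonal, with determinant $\det x/\det\mu$. Call $\mu$ admissible if $xh\mu^{-1}\in G$; admissible $\mu$ exist. For each of them,
$$f=F(\mu Y_1\mu^{-1},\dots,\mu Y_N\mu^{-1})=\sum_\alpha\mu^\alpha F_\alpha(Y_1,\dots,Y_N),$$
where $\alpha\in\Z^n$, $\sum\alpha_j=0$, and the polynomials $F_\alpha$ depend only on $F$. Average this over the admissible $\mu$. There are three possibilities for $\alpha$.
\begin{itemize}
\item All $\alpha_j$ are even. Then $\mu^\alpha=\prod\lambda_j^{\alpha_j/2}$.
\item All $\alpha_j$ are odd, which forces $n$ to be even, and $G=SO(n,\K)$. Then $\mu^\alpha=\det(x)\prod\lambda_j^{(\alpha_j-1)/2}$.
\item Otherwise, changing the sign of one $\mu_j$ (for $O(n,\K)$) or of two (for $SO(n,\K)$) preserves admissibility and reverses the sign of $\mu^\alpha$. The average of this term is zero.
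\end{itemize}

In all cases, clear the denominators of the finitely many elements of $L$ that occur. This gives the required identity on a dense set of $\K$-points $x$, and hence in $R[x]$.
\end{proof}

Multiply the identity of Lemma \ref{gram} by $\Delta(y)$ and apply $\E$. By (\ref{pos}), the left side becomes a non-zero rational multiple of $f$. The right side becomes a linear combination of terms $\E(U)$ and, only for even special orthogonal $G$, terms $\E(\det(x)U)$. Here $U$ is a product of entries
$$\sum_{i,j}x_{ia}(JB)_{ij}x_{jb}\quad(B\in\rho(\Gamma))\qquad\text{and}\qquad\sum_{i,j}y_{ia}(J^{-1})_{ij}y_{jb}.$$

Represent each of these entries by an edge carrying the matrix $JB$ or $J^{-1}$, with two $x$-ends or two $y$-ends respectively. By (\ref{match}), $\E(U)$ is a sum over those bijections between $x$-ends and $y$-ends which preserve the column indices $a,b$. In each summand, the row indices $i,j$ at matched ends are set equal and summed over. The edges thus close up into cycles in which the two kinds of edges alternate. Reading an edge backwards transposes its matrix. By (\ref{transp}), each cycle therefore contributes a factor
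$$\pm\tr\big(J^{-1}JB_1^{\pm1}\cdots J^{-1}JB_l^{\pm1}\big)=\pm\tau_\gamma$$
for some $\gamma\in\Gamma$. Hence $\E(U)\in\T$, which proves (1).

In $\E(\det(x)U)$ the matrix $J$ is the identity, and the factor
$$\det(x)=\sum_{\pi\in\Sigma_n}\sgn(\pi)\,x_{\pi(1)1}\cdots x_{\pi(n)n}$$
supplies $n$ further $x$-ends. Besides cycles, each bijection now produces $n/2$ paths joining these ends in pairs. The product of the matrices along the $k$-th path is $\rho(w_k)$ for some $w_k\in\Gamma$. Together, the paths contribute the factor
$$\pm\sum_{\pi\in\Sigma_n}\sgn(\pi)\prod_{k=1}^{n/2}\rho(w_k)_{\pi(2k-1),\pi(2k)}=\pm2^{-n/2}Q_n(w_1,\dots,w_{n/2}).$$
This proves (2).\qed

\section{Proof of Theorem \ref{sp}}
\label{s_sp-proof}

Put $m=n/2$ and $B^*=J^{-1}B^TJ$. Then $\tr B^*=\tr B$, and the map $\Psi:\K\S\to M(n,R)$ extending $\rho\eta$ satisfies $\Psi(w^*)=\Psi(w)^*$.

\begin{lem}\label{CH-sp}
Let $H_k=B_k+B_k^*$ for $k=0,\dots,m$. Then $\tr(B_0\Sym(H_1,\dots,H_m))$ is a $\Q$-linear combination of the $\tr_\pi(H_0,\dots,H_m)$ with $\pi$ having at least two cycles.
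\end{lem}

\begin{proof}
If $H=H^*$, then $JH$ is skew-symmetric. So $p(t)=\Pf(J-tJH)/\Pf(J)$ is a polynomial of degree at most $m$, with $p(0)=1$ and $p(t)^2=\det(1-tH)$. Hence, as formal power series,
$$p(t)=\exp\Big(-\frac12\sum_{k\ge1}\frac{t^k}{k}\tr H^k\Big).$$
The coefficient of $t^{m+1}$ vanishes. This expresses $\tr H^{m+1}$ as a $\Q$-linear combination of products $\tr H^{k_1}\cdots\tr H^{k_l}$ with $l\ge2$ and $\sum k_i=m+1$.

Substitute $H=\sum t_kH_k$ and take the coefficient of $t_0\cdots t_m$. The products give sums of $\tr_\pi$ with at least two cycles. The term $\tr H^{m+1}$ gives $(m+1)\tr(H_0\Sym(H_1,\dots,H_m))$. This equals $2(m+1)\tr(B_0\Sym(H_1,\dots,H_m))$, because $\Sym(H_1,\dots,H_m)$ is fixed by $*$.
\end{proof}

By Theorem \ref{spso}(1), $R^G$ is generated by $\tr w$, $w\in\S$. As in (\ref{span}), the ideal $I^s$ is spanned by the homogeneous elements
$$u\,\Sym(w_1+w_1^*,\dots,w_m+w_m^*)\,v.$$
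Now run the induction of Sec.\ \ref{s_sl-proof} with two changes. First, since $\tr w=\tr w^*$, we may assume that the largest index $r$ occurs in $w$ on an unstarred letter; this also settles degree $1$. Second, use Lemma \ref{CH-sp} with $B_k=\Psi(w_k)$ in place of Lemma \ref{CH}. It again expresses $\tr(zs_r)$ as a polynomial in traces of words of degree less than $d$.\qed

\medskip
Using Lemmas \ref{CH} and \ref{CH-sp} together, the same induction also works with $I$ or $I+I^s$ in place of $I^s$.

\section{Proof of Theorem \ref{so}}
\label{s_so-proof}

Let $V\subset M(n,R)$ be the $\T$-module spanned by the identity matrix and $\Psi(\D)$. We claim that $\Psi(w)\in V$ for all $w\in\S$.

In Lemma \ref{CH} the matrix $B_0$ is arbitrary, and it occurs in exactly one trace factor of each term. Hence $\Sym(B_1,\dots,B_n)$ is a linear combination of products of fewer than $n$ of the matrices $B_1,\dots,B_n$, the empty product included, with coefficients which are polynomials in traces of words in these matrices. So $\Psi$ maps an element (\ref{span}) of degree at most $d$ into the $\T$-span of the identity and $\Psi(\S_{d-1})$. Since $\D$ spans $\S_d$ modulo $I$, the claim follows by induction on $d=\deg w$.

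Thus $V$ is the $\T$-span of $\rho(\Gamma)$. In particular $V=V\Psi(s_N)$, so $V$ is also spanned by $\Psi(\{s_N\}\cup\D\cdot s_N)\subset\Psi(\B)$. For each allowed choice of $W$, therefore, every $\rho(\gamma)$ lies in the $\T$-span of the identity and $\Psi(W)$.

Since $\Psi(w^*)=\Psi(w)^T$, every $\rho(\gamma)-\rho(\gamma)^T$ is a $\T$-linear combination of the matrices $\Psi(t)-\Psi(t)^T$, $t\in\M$. Finally, $Q_n(B_1,\dots,B_{n/2})$ is an $R$-multilinear function of the matrices $B_k-B_k^T$. The statement now follows from Theorem \ref{spso}(2).\qed

\end{document}
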